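\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Pro-$p$ subgroups of completed 3-manifold groups via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the Wilton--Zalesskii classification of the finitely generated pro-$p$ subgroups of the profinite completion of a 3-manifold group. Profinite trees are replaced by Poincar\'e duality and a rank count in a wreath product. We also add four missing families to the list.
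\end{abstract}

\section{Introduction}

The finite quotients of the fundamental group of a 3-manifold $M$ reflect much of its geometry, and one way to study them is through the pro-$p$ subgroups of $\wh{\pi_1M}$. The Sylow subgroups are usually infinitely generated. Wilton and Zalesskii \cite{WZ2} discovered that the finitely generated pro-$p$ subgroups, by contrast, can be listed. Our aim is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
Let $M$ be a compact, orientable 3-manifold. Every finitely generated pro-$p$ subgroup of $\wh{\pi_1M}$ is a free pro-$p$ product of finitely many groups of the following types.
\begin{enumerate}
\item[(i)] For every $p$: finite cyclic $p$-groups; $\Z_p$; semidirect products $\Z_p\rtimes\Z_p$; pro-$p$ completions of groups $\Z^2\rtimes\Z$; and pro-$p$ completions of residually-$p$ fundamental groups of non-compact Seifert fibred manifolds with hyperbolic base orbifold.
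\item[(ii)] For $p=3$, also: torsion-free extensions of $\Z_3^3$ by $C_3$; and pro-$3$ completions of fundamental groups of Nil manifolds with base $S^2(3,3,3)$.
\item[(iii)] For $p=2$, also: generalized quaternion groups; torsion-free extensions of $\Z_2^3$ by $C_2$, $C_4$ or $C_2\times C_2$; pro-$2$ completions of torsion-free groups containing some $\Z^2\rtimes\Z$ with index two; and pro-$2$ completions of fundamental groups of Nil manifolds with base $S^2(2,4,4)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.3]{WZ2} with a corrected list. We have dropped some entries that are not needed, and added four families that the arXiv version of \cite{WZ2} omits: $C_{p^k}$ for odd $p$ and $k\geq2$, the groups $\Z_2\rtimes\Z_2$ with faithful action, and the two Nil families. The statement is false without them, and everything else on our list is on theirs (Remark \ref{comparison}).

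The substance of the theorem is the following reduction.

\begin{theorem}\label{reduction}
Let $M$ be a closed, orientable, irreducible 3-manifold that is hyperbolic or non-geometric. A finitely generated pro-$p$ subgroup $H$ of $\wh{\pi_1M}$ is a free pro-$p$ product of a free pro-$p$ group and finitely many subgroups, each conjugate into the closure of the fundamental group of a JSJ torus or of a Seifert fibred JSJ piece.
\end{theorem}

In particular $H$ is free when $M$ is hyperbolic, which is the 3-manifold case of \cite[Theorem F]{WZ1}. Taking $M$ to be the double of a cusped hyperbolic manifold recovers \cite[Theorem 1.2]{WZ2}.

The proof in \cite{WZ1,WZ2} follows $H$ down a hierarchy of actions on profinite trees. It needs profinite malnormality theorems and a decomposition theorem for acylindrical actions, which rests on the structure theory of virtually free pro-$p$ groups \cite{HZ}. For cusps it also needs a pro-$p$ Bass--Serre theorem and a theorem on virtual free products. Zalesskii \cite{Za} later shortened the cusped case by means of Einstein's hierarchy \cite{Ei}, keeping the malnormality, the acylindrical decomposition and the descent from an open subgroup.

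We use none of this profinite machinery, and we treat closed and cusped manifolds together. Like the earlier proofs, ours depends on the work of Agol, Kahn--Markovic and Wise on discrete 3-manifold groups. Let $M_H$ be the inverse limit of the finite covers of $M$ to which $H$ lifts. Then $H$ is a free product as soon as one relative cohomology group $H^2(M_H,\Sigma;\F_p)$ vanishes. On a hyperbolic piece, Poincar\'e duality turns this into the statement that the full preimage of any loop is null-homologous mod $p$ in some deeper cover. For a loop lying on two independent closed surfaces this is a matter of counting. The group $H$ lifts to a cyclic cover of large degree $n$, prime to $p$, in which the loop has $n$ homologous lifts. Each lift is killed by a $p$-fold cover of its own, and a group with fewer than $n$ generators lifts to a cover that kills one of them.

Several ingredients are borrowed. The cohomological criterion for free products goes back to Neukirch \cite{Ne}, and Corollary \ref{degree} is Serre's argument for subgroups of index divisible by $p^\infty$ \cite[I.4.5]{Se}. The tension between pro-$p$ subgroups and quotients of order prime to $p$ already drives \cite{WZ1,WZ2}. Wilkes \cite{Wk} has applied relative profinite cohomology to JSJ decompositions. In Section \ref{hyp} we cut and paste surfaces in the manner of \cite{CLR}, and use a fixed-point argument familiar from the study of $\ell^2$-Betti numbers \cite{PT}.

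\section{Preliminaries}

In this section and the next, $X$ is a finite connected complex with fundamental group $G$, and $H$ is a finitely generated pro-$p$ subgroup of $\wh G$. A bar denotes closure in $\wh G$. We use \v{C}ech cohomology, and omitted coefficients are $\F_p$. We write $C(P)$ for the ring of locally constant $\F_p$-valued functions on a profinite space $P$, and set
\[
Y=\wh G/H,\qquad D=C(Y).
\]

Let $\wh X$ be the inverse limit of the finite covers of $X$. For a closed subgroup $U\leq\wh G$, the compact space $X_U=\wh X/U$ is the inverse limit of the finite covers $X_V$ with $V\geq U$ open. We write $A_U$ for the preimage of a subcomplex $A$. By continuity,
\[
H^i(A_H)=\varinjlim_{V\geq H}H^i(A_V)=H^i(A;D),
\]
and similarly for pairs. For every prime $q$ we have
\begin{equation}\label{low}
H^1(U;\F_q)=H^1(X_U;\F_q)\qquad\text{and}\qquad H^2(U)\hookrightarrow H^2(X_U).
\end{equation}
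This is standard for open $U$ \cite[I.2.6]{Se}, and it passes to the limit.

Let $C\subseteq X_H$ be closed and connected. Choose a component $\wh C$ of its preimage in $\wh X$, and let $H_C$ be the stabilizer of $\wh C$ in $H$. Then $\wh C\to C$ is a connected principal $H_C$-bundle. Hence $H^i(H)\to H^i(C)$ factors through $H^i(H_C)$, and $H^1(H_C)\to H^1(C)$ is injective. If $A$ is connected and $K$ is the image of $\pi_1A$ in $G$, the components $C$ of $A_H$ correspond to the $\ol K$-orbits $O\subseteq Y$. In this case $H^i(C)=H^i(A;C(O))$, and $H_C$ is conjugate to the stabilizer in $\ol K$ of a point of $O$.

We shall often work one component at a time. A $C(P)$-module has a stalk at each point of $P$, and taking stalks is exact. The module embeds in the product of all its stalks and maps onto the product of any finitely many. So it is finite if and only if its stalks are finite and almost all zero. This applies to the cohomology of a compact space or pair, whose stalks are the cohomology groups of the components. It also applies to $H_i(K;D)$ for $K\leq G$, whose stalks are the groups $H_i(K;C(O))$.

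\begin{proposition}\label{criterion}
Let $\Sigma\subseteq X_H$ be closed, with $H^2(X_H,\Sigma)=0$. Then
\[
H=H_{C_1}\amalg\dots\amalg H_{C_k}\amalg\Phi
\]
for some components $C_1,\ldots,C_k$ of $\Sigma$ and some free pro-$p$ group $\Phi$.
\end{proposition}

\begin{proof}
By \eqref{low} and the exact sequence of the pair, $H^1(H)\to H^1(\Sigma)$ is onto and $H^2(H)\to H^2(\Sigma)$ is injective. Therefore $H^1(H)\to\bigoplus_i H^1(H_{C_i})$ is onto for any finitely many components $C_i$. As $H^1(H)$ is finite, only finitely many components have $H_C\neq1$; call them $C_1,\ldots,C_k$. A class in $H^2(H)$ that vanishes on each $H_{C_i}$ vanishes on every component of $\Sigma$, and so is zero.

Let $\Phi$ be free on elements of $H$ lifting a basis of the cokernel of $\bigoplus_i H_1(H_{C_i})\to H_1(H)$. The map $\coprod_iH_{C_i}\amalg\Phi\to H$ is bijective on $H^1$ and injective on $H^2$. Such a map of pro-$p$ groups is an isomorphism \cite[(1.6.15)]{NSW}.
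\end{proof}

\section{Finitely generated pro-$p$ groups and wreath products}

Let $F$ be the free group on $a,b$. For $n$ prime to $p$, let $W_n=\Z_p^n\rtimes\Z/n$, where $\Z/n$ permutes the coordinates cyclically. Sending $a$ to a basis vector and $b$ to the generator of $\Z/n$ defines a homomorphism $F\to W_n$ with dense image.

\begin{definition}
Let $K\leq G$. A homomorphism $\psi:K\to F$ \emph{extends virtually} if there are a finite-index subgroup $G_0\leq G$ and a homomorphism $G_0\to F$ that agrees with $\psi$ on $K\cap G_0$.
\end{definition}

\begin{lemma}\label{wreath}
Suppose that $\psi:K\to F$ extends virtually, and let $O\subseteq Y$ be a $\ol K$-orbit. Then there is a continuous $K$-equivariant map $O\to W_n/J$ for some $n$ prime to $p$ and some submodule $J\leq\Z_p^n$ of rank less than $n$.
\end{lemma}

\begin{proof}
Fix $y\in O$. Its stabilizer $U$ in $\wh{G_0}$ is open in a conjugate of $H$, so it is generated by some finite number $d$ of elements. Choose $n>d$ prime to $p$. The composite $G_0\to F\to W_n$ extends continuously to $\wh{G_0}$, and hence $K\to F\to W_n$ extends continuously to $\ol K$. Let $J$ be the image of the stabilizer of $y$ in $\ol K$. Both $J$ and the image of $U$ are pro-$p$, so they are submodules of $\Z_p^n$. The image of $U$ has rank at most $d$ and contains a finite-index subgroup of $J$. So $J$ has rank at most $d$.
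\end{proof}

\begin{corollary}\label{degree}
Suppose that $\psi:K\to F$ is onto and extends virtually, and let $Z\leq\ker\psi$ be normal in $K$. Then $H_0(K;C(O)^Z)=0$ for every $\ol K$-orbit $O$, and so $H_0(K;D^Z)=0$.
\end{corollary}

\begin{proof}
Write $\ol Z\backslash O=\ol K/U$. This space maps onto $W_n/J$, so the index of $U$ is divisible by $p^\infty$. Any $f\in C(\ol K/U)$ is pulled back from $\ol K/V$ for some open $V\geq U$. Choose an open $V'$ between $U$ and $V$ with $p\mid[V:V']$. The class of $f$ in $H_0(K;C(\ol K/V'))=\F_p$ is the sum of its values, which is zero.
\end{proof}

The next proposition is the heart of the paper. Let $S,S'$ be closed oriented surfaces, each containing a non-separating simple closed curve $c$, and let $R=S\cup_cS'$. Write $\gamma\in\pi_1R$ for the class of $c$. Using intersection numbers in $S$ and in $S'$, define $\psi_R:\pi_1R\to F$ by
\[
\psi_R(s)=a^{c\cdot s}\quad(s\in\pi_1S),\qquad \psi_R(s')=b^{c\cdot s'}\quad(s'\in\pi_1S').
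\]

\begin{proposition}\label{two surfaces}
Suppose that $K=\pi_1R$ is a subgroup of $G$ and that $\psi_R$ extends virtually. Then $\gamma\otimes f=0$ in $H_1(K;D)$ for every $K$-invariant $f\in D$.
\end{proposition}

\begin{proof}
It suffices to show that $\gamma\otimes1=0$ in each stalk $H_1(K;C(O))$. Take $n$ and $J$ from Lemma \ref{wreath}. Since $J$ has rank less than $n$, it lies in a subgroup $J'$ of index $p$ in $\Z_p^n$. The finite $K$-sets $W_n/J'\to\Z/n$ define covers
\[
R''\longrightarrow R'\longrightarrow R
\]
of degrees $p$ and $n$. As $O$ maps equivariantly to $W_n/J'$, it is enough to show that the full preimage of $c$ in $R''$ is null-homologous mod $p$.

The complex $R'$ consists of $n$ copies $S_i$ of $S$, attached along the lifts $c_i$ of $c$ to the cyclic cover of $S'$ dual to $c$. The $c_i$ are homologous in that cover of $S'$, so the preimage of $c$ in $R'$ is homologous to $nc_i$ for each $i$. Some basis vector of $\Z_p^n$ lies outside $J'$. Over the corresponding $S_i$, the cover $R''\to R'$ is the $p$-fold cyclic cover dual to $c_i$. There the preimage of $c_i$ consists of $p$ homologous curves, so it is null-homologous mod $p$.
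\end{proof}

\section{Pro-$p$ subgroups of completed 3-manifold groups}

\subsection{Reduction to the geometric pieces}

A compact manifold is a retract of its double, so we may assume that $M$ is closed. Let $X$ be obtained by joining the prime summands of $M$ by arcs, and let $\Sigma$ be the preimage of the summands in $X_H$. Then $H^2(X_H,\Sigma)=0$, so Proposition \ref{criterion} reduces Theorem \ref{main} to the prime case. The manifold $S^2\times S^1$ contributes only $\Z_p$. The other geometric manifolds that are not hyperbolic are treated in Sections \ref{seifert}--\ref{spherical}.

Until the end of Section \ref{hyp}, then, $X=M$ is as in Theorem \ref{reduction}. Let $A$ be the union of collars of the JSJ tori together with those JSJ pieces that are twisted interval bundles over the Klein bottle. The closures of the components of $M\setminus A$ will be called \emph{pieces}. We use two standard facts.
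\begin{enumerate}
\item[(a)] Each piece is hyperbolic, or Seifert fibred with hyperbolic base. The decomposition lifts to finite covers, and Seifert fibres on the two sides of a component $T\times I$ of $A$ are never parallel \cite[Chapter 1]{AFW}.
\item[(b)] The group $G=\pi_1M$ induces the full profinite topology on the fundamental groups of the pieces and of the components of $A$ \cite[Theorem A]{WZ0}.
\end{enumerate}

\begin{lemma}\label{collapse}
Let $N$ be a piece and let $\pi_0\leq\pi_1N$ have finite index. A homomorphism $\pi_0\to F$ that kills the peripheral elements extends to a finite-index subgroup $G_0\leq G$ with $G_0\cap\pi_1N=\pi_0$.
\end{lemma}

\begin{proof}
By (b), the cover $N_0$ of $N$ with group $\pi_0$ is a piece of some finite cover of $M$. The homomorphism is induced by a map from $N_0$ to a rose that is constant on $\partial N_0$. Extend this map by a constant.
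\end{proof}

The following theorem is proved in Section \ref{hyp}.

\begin{theorem}\label{vanishing}
If $N$ is a hyperbolic piece then $H^2(N_H,\partial N_H)=0$.
\end{theorem}

Now let $N$ be a Seifert fibred piece, and let $Z\lhd\pi_1N$ be generated by a regular fibre. By (b), $\ol Z\cong\wh\Z$. Call a component of $N_H$ \emph{central} if $\ol Z$ does not act freely on the corresponding orbit $O\subseteq Y$.

There is a finite-index subgroup $\Pi\leq\pi_1N$, containing $Z$ in its centre, such that $\Pi/Z$ is the group of an orientable surface of genus at least two. So $\Pi$ maps onto $F$, killing $Z$ and the peripheral elements. Lemma \ref{collapse} and Corollary \ref{degree} give
\begin{equation}\label{base}
H_0(\Pi;C(O)^Z)=0\qquad\text{and}\qquad H_0(\Pi;D^Z)=0.
\end{equation}

\begin{lemma}\label{noncentral}
If a component $C$ of $N_H$ is not central then $H^2(C,\partial C)=0$.
\end{lemma}

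\begin{proof}
By duality this group is $H_1(\pi_1N;C(O))$. Since $\ol Z\cong\wh\Z$ acts freely on $O$, we have $H_0(Z;C(O))=0$, as in Corollary \ref{degree}. By the Hochschild--Serre sequence, our group is a quotient of $H_0(\pi_1N;H_1(Z;C(O)))$. As a $\Pi$-module $H_1(Z;C(O))$ is $C(O)^Z$, so \eqref{base} finishes the proof.
\end{proof}

\begin{lemma}\label{finite}
There are only finitely many central components.
\end{lemma}

\begin{proof}
Passing to a finite regular cover of $M$ replaces $M_H$ by a finite cover, and central components lift to central components. So by (b) we may assume that every component of $A$ is a product $T\times I$, and that every Seifert fibred piece is a product $B\times S^1$.

For such a piece, call a class in $H^1(N;D)$ \emph{horizontal} if it is pulled back from $H^1(B;D^Z)$. Define horizontal classes on the boundary tori in the same way. For a hyperbolic piece, call all classes horizontal. We have $H^2(B,\partial B;D^Z)=H_0(\pi_1B;D^Z)=0$ by \eqref{base}. Together with Theorem \ref{vanishing}, this shows that any horizontal class on the boundary of a piece extends to a horizontal class on the piece.

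The Mayer--Vietoris map
\[
r:\bigoplus_NH^1(N;D)\longrightarrow\bigoplus_TH^1(T;D)
\]
has finite kernel, because its kernel is a quotient of $H^1(M;D)=H^1(H)$. Let $E_T,E'_T\leq H^1(T;D)$ be the horizontal classes for the two sides of $T$. A class in $E_T\cap E'_T$ extends over both sides so as to vanish on the other tori. It is therefore the restriction of an element of $\ker r$, and so $E_T\cap E_T'$ is finite.

We claim that $E_T+E'_T$ has finite index in $H^1(T;D)$. This is clear if either side is hyperbolic. Otherwise let $Z,Z'$ be the two fibre subgroups. A stalk of $H^1(T;D)$ is $H^1(\Lambda)$, for a stabilizer $\Lambda\leq\Z_p^2$. The stalks of $E_T$ and $E_T'$ are $H^1(\Lambda/\Lambda\cap\ol Z)$ and $H^1(\Lambda/\Lambda\cap\ol{Z'})$. Since $\ol Z\cap\ol{Z'}=1$, their dimensions add up to at least $\dim H^1(\Lambda)$. So they span $H^1(\Lambda)$ whenever they intersect trivially, which they do at all but finitely many stalks. This proves the claim.

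Thus $r$ has finite kernel, and maps the horizontal classes onto a subgroup of finite index. It follows that the horizontal classes have finite index in each $H^1(N;D)$. Now consider the stabilizer $U\leq\wh{\pi_1B}\times\ol Z$ belonging to a central component. Its image in the free profinite group $\wh{\pi_1B}$ is free pro-$p$, so $U\cap\ol Z\cong\Z_p$ is a direct factor of $U$. Hence the stalk $H^1(U)$ contains a class that is not horizontal. This can happen at only finitely many stalks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $\Sigma$ be the union of $A_H$ and the central components. It is closed, by Lemma \ref{finite}. By excision, Theorem \ref{vanishing} and Lemma \ref{noncentral}, every stalk of $H^2(M_H,\Sigma)$ over a component of a piece is zero. So Proposition \ref{criterion} applies, and it remains to identify $H_C$ for a component $C$ of $\Sigma$.

Either $C$ is a component of $A_H$, and we are done, or it consists of finitely many central components and the components of $A_H$ that meet them. In the second case let $U$ be an open normal subgroup of $H_C$. The finite cover $\wh C/U\subseteq M_U$ of $C$ has the same form. Form a connected graph whose vertices are its finitely many central components, and whose edges are the components of $A_U$ with two ends attached to them.

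This graph has no circuit. Otherwise, choose an open $V\geq U$ such that one edge of the circuit maps to a product $T\times I\subseteq M_V$ distinct from the images of the other edges. In every deeper cover the circuit carries a loop that crosses the preimage of $T$ exactly once. The class dual to $T$ is then non-zero in $H^1(M_U;\F_q)$ for every prime $q$. For $q\neq p$ this contradicts \eqref{low}, because $U$ is pro-$p$.

So $H_C/U$ acts on a finite tree, and preserves a vertex or an edge. Taking the inverse limit over $U$, compactness shows that $H_C$ preserves a component of the preimage in $\wh M$ of $A$ or of a Seifert fibred piece.
\end{proof}

\subsection{Hyperbolic pieces}\label{hyp}

Let $N$ be a hyperbolic piece and $\pi=\pi_1N$. By a \emph{quasi-Fuchsian subgroup} we mean a closed orientable surface subgroup of $\pi$ that is geometrically finite and has no parabolics. We quote the following results about the discrete group $\pi$.
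\begin{enumerate}
\item[(H1)] The group $\pi$ is virtually compact special and subgroup separable \cite{Ag,Wi}. Hence a closed $\pi_1$-injective surface lifts, up to homotopy, to an embedding in a finite cover \cite{Sc1}. A closed surface subgroup is either geometrically finite or a virtual fibre (see \cite{AFW}).
\item[(H2)] Any two disjoint round circles in $\partial\mathbb H^3$ are separated by the limit set of a quasi-Fuchsian subgroup \cite{KM}, \cite[Theorem 1.1]{CF}.
\item[(H3)] Let $L,L'\leq\pi$ be geometrically finite, with no parabolics in $L$. There are finite-index subgroups $L_1\leq L$ and $L_1'\leq L'$ containing $L\cap L'$ such that $\langle L_1,L_1'\rangle$ is geometrically finite and equals $L_1*_{L\cap L'}L_1'$ \cite[Theorem 2]{MPS}. They can be chosen so that every parabolic in this group is conjugate in it to an element of $L_1'$ \cite[Theorem 1.3]{Mi}.
\item[(H4)] Let $K\leq\pi$ be geometrically finite, and let $\pi(m)$ be the quotient of $\pi$ by the $m$-th powers of all parabolics. For sufficiently divisible $m$, the group $\pi(m)$ is hyperbolic and virtually compact special \cite[Theorem 2]{Ei}. Moreover the image of $K$ is quasiconvex, and the kernel of $K\to\pi(m)$ is generated by parabolics \cite[Propositions 4.5 and 4.6]{GM}. (The wideness hypothesis of \cite{GM} holds because subgroups of $\Z^2$ are separable.)
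\end{enumerate}

\begin{lemma}\label{extension}
Let $K\leq\pi$ be geometrically finite, and let $\psi:K\to Q$ be a homomorphism that kills parabolics. Then some finite-index subgroup $\pi_0\leq\pi$ has a homomorphism to $Q$ that kills parabolics and agrees with $\psi$ on $K\cap\pi_0$. If $Q=F$ then $\psi$ extends virtually to $G$.
\end{lemma}

\begin{proof}
By (H4), $\psi$ factors through the image $K(m)$ of $K$ in $\pi(m)$. Quasiconvex subgroups of hyperbolic compact special groups are virtual retracts \cite[\S\S6--7]{HW}. So some torsion-free finite-index subgroup of $\pi(m)$ retracts onto its intersection with $K(m)$. Let $\pi_0$ be its preimage, and compose the retraction with $\psi$. Parabolics of $\pi_0$ die because they have finite order in $\pi(m)$. The last statement follows from Lemma \ref{collapse}.
\end{proof}

A retraction provides the second surface needed in Proposition \ref{two surfaces}.

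\begin{lemma}\label{second}
Let $S$ be an embedded quasi-Fuchsian surface in a finite cover $N'$ of $N$, and let $\rho:\pi_1N'\to\pi_1S$ be a retraction that kills parabolics. Let $c\subset S$ be a non-separating simple closed curve, representing $\gamma$. Then $c$ is a non-separating curve on a closed, orientable, $\pi_1$-injective, geometrically finite surface $S'\subset N'$ with $\pi_1S\cap\pi_1S'=\langle\gamma\rangle$. Every parabolic loop in $S'$ can be homotoped off $c$.
\end{lemma}

\begin{proof}
Realize $\rho$ by a map $r:N'\to S$ that is the projection on a collar of $S$, sends $\partial N'$ to a point off $c$, and is transverse to $c$. Then $r^{-1}(c)$ is a closed two-sided surface meeting $S$ transversely in $c$. Using the loop theorem, compress it in the complement of $S$ until it is $\pi_1$-injective in $N'$ cut along $S$. Let $S'$ be the component containing $c$.

A path in $S'$ with endpoints on $c$ can be pushed off the compressing discs, so its image under $r$ is homotopic into $c$ relative to its endpoints. Hence $\rho$ maps $\pi_1S'$ onto $\langle\gamma\rangle$. This gives the statement about the intersection, and shows that $c$ does not separate $S'$.

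Let $\alpha$ be a path in $S'$ meeting $c$ only in its endpoints, and suppose that it is homotopic into $S$ relative to them. Lifting to the universal cover shows that $\alpha$ leaves $S$ and returns on the same side. Applying $r$ shows that $\alpha$ is homotopic to a path $\alpha_0$ in $c$. The loop $\alpha\alpha_0^{-1}$ is then null-homotopic in $N'$ cut along $S$, and hence in $S'$.

Consequently, a loop in $S'$ that meets $c$ minimally and non-trivially is cyclically reduced with respect to $S$. It acts hyperbolically on the Bass--Serre tree dual to $S$, so it is neither trivial nor parabolic. This proves the last statement, and also that $S'$ is $\pi_1$-injective.

Finally, $S'$ is not a torus because $\gamma$ is loxodromic. It is not a virtual fibre because no finite-index subgroup of $\pi_1S$ has an infinite cyclic normal subgroup. So it is geometrically finite.
\end{proof}

\begin{proposition}\label{surfaces die}
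Every quasi-Fuchsian subgroup has a subgroup $L$ of finite index such that $H_1(L;D)\to H_1(\pi;D)$ is zero.
\end{proposition}

\begin{proof}
Apply Lemma \ref{extension} to the identity map of the given subgroup. We obtain a finite-index subgroup $L$ that is a retract of a finite-index subgroup of $\pi$, by a retraction that kills parabolics. Finite-index subgroups of $L$ have the same property.

The module $D$ is a union of finite permutation modules. So $H_1(L;D)$ is spanned by classes $\gamma\otimes f$, where $\gamma$ is represented by a non-separating simple closed curve $c$ on a surface $S$ whose group has finite index in $L$ and fixes $f$. Fix such a class. By (H1), $S$ embeds in a finite cover $N'$ whose group fixes $f$ and retracts onto $\pi_1S$, killing parabolics. Let $S'$ be given by Lemma \ref{second}.

By (H3), we may replace $S$ and $S'$ by finite covers to which $c$ lifts, so that the group $K$ of $R=S\cup_cS'$ is a geometrically finite subgroup of $\pi_1N'$. Its parabolics are conjugate to loops in $S'$ that miss $c$, so $\psi_R$ kills them. By Lemma \ref{extension}, $\psi_R$ extends virtually. Now $\gamma\otimes f=0$ by Proposition \ref{two surfaces}.
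\end{proof}

\begin{lemma}\label{chain}
Any two quasi-Fuchsian subgroups $L,L'$ are joined by a finite chain of quasi-Fuchsian subgroups in which consecutive terms have non-abelian intersection.
\end{lemma}

\begin{proof}
Choose two disjoint geodesics with four distinct endpoints, each joining the limit set of $L$ to that of $L'$. They lie in planes at positive distance from each other. The limit set provided by (H2) for these planes meets the limit sets of both $L$ and $L'$, since these are connected. Convex cocompact subgroups whose limit sets meet have infinite intersection \cite{SS}. So we may assume that $L\cap L'$ is infinite, and then that it is cyclic, generated by $\delta$.

Pass to finite-index subgroups containing $\delta$. By \cite{Sc1} and (H3), we may assume that $\delta$ is a simple curve on both surfaces $S,S'$, and that $K=\langle L,L'\rangle$ is convex cocompact and equal to $\pi_1(S\cup_\delta S')$. Cut both surfaces along $\delta$, and glue the left side of $\delta$ in each to the right side in the other. Let $S''$ be a component of the resulting closed orientable surface.

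Give $S$ and $S'$ hyperbolic metrics in which $\delta$ is a geodesic of the same length. Then $S''\to S\cup_\delta S'$ is a local isometry into a non-positively curved space, so it is $\pi_1$-injective. Since $\chi(K)<0$, the group $K$ is not a lattice and its limit set is proper. So $S''$ is not a virtual fibre, and $\pi_1S''$ is quasi-Fuchsian. It contains the non-abelian groups of a component of $S\setminus\delta$ and of a component of $S'\setminus\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Poincar\'e duality $H^2(N_H,\partial N_H)=H_1(\pi;D)$. The linear dual of this group is $H^1(\pi;D^*)$, where $D^*=\mathrm{Hom}(D,\F_p)$. A cocycle $x:\pi\to D^*$ defines an affine action $v\mapsto gv+x(g)$ on $D^*$, and we must find a fixed point.

A non-abelian subgroup of a quasi-Fuchsian group has at most one fixed point. Indeed, it contains a convex cocompact subgroup $K\cong F$. By Lemma \ref{extension} and Corollary \ref{degree} we have $H_0(K;D)=0$, so $K$ has no non-zero invariant vector in $D^*$.

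By Proposition \ref{surfaces die}, each quasi-Fuchsian subgroup $L$ has a finite-index subgroup that fixes a point $\xi_L$. By uniqueness, $\xi_L$ depends only on $L$, and $\xi_L=\xi_{L'}$ when $L\cap L'$ is non-abelian. Lemma \ref{chain} now shows that all the points $\xi_L$ coincide. An element $g\in\pi$ sends $\xi_L$ to $\xi_{gLg^{-1}}$, so this point is fixed by $\pi$.
\end{proof}

\begin{remark}
Lafont, Rao and Sun \cite{LRS} have recently shown that every finite quotient of $\pi$ is the image of a quasi-Fuchsian subgroup. This offers an alternative to Lemma \ref{chain}, but we need only the older result (H2).
\end{remark}

\subsection{Seifert fibred manifolds with hyperbolic base}\label{seifert}

\begin{lemma}\label{orbifold}
Let $B$ be a compact hyperbolic 2-orbifold whose singularities are cone points. A finitely generated pro-$p$ subgroup of $\wh{\pi_1B}$ is a free pro-$p$ product of a free pro-$p$ group and finitely many subgroups of conjugates of cone groups.
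\end{lemma}

\begin{proof}
Form $X$ by replacing a disc around each cone point of order $m$ with a disc attached by a map of degree $m$. Let $A$ be the union of the new closed cells. By excision and duality, $H^2(X,A;D)$ is zero if $B$ has boundary. Otherwise it is $H_0(\pi_1B;D)$, twisted by the orientation character. This vanishes by Corollary \ref{degree}, because an orientable surface subgroup of finite index maps onto $F$. Apply Proposition \ref{criterion} to $\Sigma=A_H$.
\end{proof}

\begin{proposition}
Let $N$ be a compact orientable Seifert fibred manifold with hyperbolic base $B$. A finitely generated pro-$p$ subgroup $H$ of $\wh{\pi_1N}$ is free, or is of the form $\Z_p\rtimes\Z_p$, or is the pro-$p$ completion of a residually-$p$ fundamental group of a non-compact Seifert fibred manifold with hyperbolic base.
\end{proposition}

\begin{proof}
By Lemma \ref{orbifold}, the image $Q$ of $H$ in $\wh{\pi_1B}$ is a free product of non-trivial cyclic groups $Q_i$, of orders $m_i$, and a free pro-$p$ group. Since $\pi_1N$ is subgroup separable \cite{Sc1}, the closure of the group generated by any fibre is $\wh\Z$. So the preimage of each $Q_i$ in $H$ is $\Z_p$. If $H\to Q$ is injective then there are no $Q_i$, and $H$ is free.

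Otherwise let $z$ generate the kernel $\Z_p$. Choose a generator $x_i$ of the preimage of $Q_i$ with $x_i^{m_i}=z$, and lifts $y_j$ of a basis of the free factor. For suitable signs these elements satisfy the relations of
\[
\Gamma=\langle z,x_i,y_j\mid x_i^{m_i}=z,\ y_jzy_j^{-1}=z^{\pm1}\rangle,
\]
which is the fundamental group of an orientable Seifert fibred manifold with non-empty boundary. The map from the pro-$p$ completion of $\Gamma$ to $H$ is an isomorphism modulo $z$, and is injective on the closure of $\langle z\rangle$. So it is an isomorphism. Since $\Gamma/\langle z\rangle$ is residually $p$ and $z$ has infinite order in $H$, the group $\Gamma$ embeds in $H$ and is residually $p$. The base is hyperbolic unless $\Gamma$ is $\Z$, $\Z^2$ or the Klein-bottle group, and then $H$ is $\Z_p$ or $\Z_p\rtimes\Z_p$.
\end{proof}

\subsection{Euclidean, Nil and Sol manifolds}\label{soluble}

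The group $\Gamma$ of a closed orientable manifold with one of these geometries has a normal subgroup $\Gamma_0\cong\Z^2\rtimes\Z$ of finite index, as follows \cite{Sc2}.
\begin{itemize}
\item In the Euclidean case $\Gamma_0=\Z^3$, and $\Gamma/\Gamma_0$ is $C_2\times C_2$ or cyclic of order $1,2,3,4$ or $6$.
\item For a Nil manifold with base $S^2(3,3,3)$, $S^2(2,4,4)$ or $S^2(2,3,6)$, the group $\Gamma_0$ is the preimage of the translations of the base, and $\Gamma/\Gamma_0$ is $C_3$, $C_4$ or $C_6$ respectively.
\item In every other case $\Gamma_0$ can be taken to have index at most two.
\end{itemize}

\begin{proposition}\label{poly}
Every pro-$p$ subgroup $H$ of $\wh\Gamma$ is on the list of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Polycyclic groups are good in the sense of \cite[I.2.6]{Se}, so $\wh\Gamma$ is torsion-free. Let $E$ be the largest normal subgroup of $\wh{\Gamma_0}$ of order prime to $p$. Some power of the monodromy is trivial mod $p$, so $\wh\Gamma/E$ has an open subgroup $\Z_p^2\rtimes\Z_p$. Since $H$ embeds in $\wh\Gamma/E$, it is a torsion-free $p$-adic analytic group of dimension at most three. It is therefore a Poincar\'e duality group of that dimension \cite[I.4.5]{Se}.

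In dimension one, $H\cong\Z_p$. In dimension two, $H$ has Euler characteristic zero, so it has two generators and one relation. It then maps onto $\Z_p$ with one-dimensional kernel, and $H\cong\Z_p\rtimes\Z_p$.

In dimension three, $HE$ is open and has maximal pro-$p$ quotient $H$. So $H$ is the pro-$p$ completion of the finite-index subgroup $\Gamma'=\Gamma\cap HE$. The group $\Gamma'\cap\Gamma_0$ is again of the form $\Z^2\rtimes\Z$, and $\Gamma'/(\Gamma'\cap\Gamma_0)$ is a $p$-subgroup of $\Gamma/\Gamma_0$. The three cases above now give the entries of the list.
\end{proof}

Proposition \ref{poly} also covers the JSJ tori and the twisted interval bundles over the Klein bottle, since their groups are retracts of Euclidean 3-manifold groups.

\subsection{Spherical manifolds}\label{spherical}

Here $H$ is a finite $p$-group acting freely on $S^3$, so it is cyclic or generalized quaternion \cite[VI.9]{Br}. Together with Theorem \ref{reduction} and Sections \ref{seifert} and \ref{soluble}, this completes the proof of Theorem \ref{main}.

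\begin{remark}\label{comparison}
We compare our list with that of \cite[Theorem 1.3]{WZ2}. For odd $p$, a non-abelian group $\Z_p\rtimes\Z_p$ is the pro-$p$ completion of $\Z^2\rtimes\Z$, where the monodromy has characteristic polynomial $t^2-p^kt-1$ for some $k\geq1$. For $p=2$, an unfaithful action gives $\Z_2^2$ or the pro-$2$ Klein-bottle group. So only the four families named in the introduction are new. They are freely indecomposable, and they cannot be left out.

The groups $C_{p^k}$ come from lens spaces. The Nil examples arise as Sylow subgroups, by the proof of Proposition \ref{poly}, and are not virtually abelian. The pro-$3$ example has finite abelianization, and the pro-$2$ example has no subgroup of index at most two with infinite abelianization. No entry of the list in \cite{WZ2} has these properties.

Finally, a Sol torus bundle whose monodromy has trace $66$ has eigenvalues $33\pm8\sqrt{17}\in\Z_2$. An eigenline gives a subgroup $\Z_2\rtimes\Z_2$ with faithful action. It has dimension two, whereas for $p=2$ the soluble entries in \cite{WZ2} are all virtually abelian or of dimension three.
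\end{remark}

\end{document}
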